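\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sharp Density and Connectivity Bounds for Circular Colorings and Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is \emph{$C_{2p+1}$-critical} if it has no homomorphism to the cycle $C_{2p+1}$, but all of its proper subgraphs do. Lower bounds on the density of these graphs, and their duals for flows, have been the main planar approach to the Planar Circular Flow Conjecture. The optimal density was known only for $p=1$. We find it whenever $2p+1$ is composite, and hence for almost all $p$. We prove that
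(i) {\em every $C_{2p+1}$-critical graph on $n$ vertices has at least $n+\lfloor\frac{n-1}{2p}\rfloor$ edges}, and
(ii) {\em if $2p+1$ is composite and $n\ge(2p+1)^2$, then some planar such graph has at most $n+\lceil\frac{n-1}{2p}\rceil$ edges.}
This answers a question of Dvo\v{r}\'{a}k and Postle in the negative. It also shows that, for these $p$, no density theorem can prove the conjecture. In addition, we prove that
(iii) {\em for $k=5$ and all $k\ge7$, the least edge-connectivity forcing a circular $(2+\frac2k)$-flow in every graph is $2k+2$.}
This was known for even $k\ge10$. The Planar Circular Flow Conjecture itself remains open.
\end{abstract}

\section{Introduction}
\subsection{Circular Flows and Critical Graphs}

Given integers $a\ge 2b>0$, an integer flow is a \emph{circular $a/b$-flow} if the absolute value on each edge lies between $b$ and $a-b$. Whether such a flow exists depends only on the ratio $a/b$~\cite{Jaeger}. Our starting point is the following planar form of Jaeger's Circular Flow Conjecture, as formulated by Cranston and Li~\cite{CL}.

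\begin{conjecture}[Planar Circular Flow Conjecture]
\label{pcfc}
If $G$ is planar and $2k$-edge-connected, then $G$ has a circular $(2+\frac2k)$-flow.
\end{conjecture}

For $k=2p$, the dual statement is that planar graphs of girth at least $4p$ map homomorphically to $C_{2p+1}$. The case $p=1$ is Gr\"otzsch's Theorem. Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ} showed that girth $6p$ is enough, and their bound was lowered for $p=2$ in~\cite{DP,CL}, for $p=3$ in~\cite{CL,PSR}, and for $p=4$ in~\cite{CLWW}. Recently Jafari came within two edges of Conjecture~\ref{pcfc}, without using planarity.

\begin{theorem}[Jafari~\cite{Jafari}]
\label{jafari-thm}
For each $k\ge1$, every $(2k+2)$-edge-connected graph has a circular $(2+\frac2k)$-flow.
\end{theorem}

Naserasr~\cite{Naserasr} then showed that only the odd cuts need to be large. In particular, planar graphs of odd girth at least $4p+3$ map to $C_{2p+1}$.

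The results in~\cite{CL,CLWW,DP,PSR} all come from density theorems. Write $f_p(n)$ for the least number of edges in a $C_{2p+1}$-critical graph on $n$ vertices. By Euler's Formula, a lower bound on $f_p(n)$ shows that planar graphs of large enough girth map to $C_{2p+1}$. Kostochka and Yancey~\cite{KY} proved the sharp bound $f_1(n)\ge\frac{5n-2}3$, and deduced Gr\"otzsch's Theorem from it. Apart from short odd cycles, Dvo\v{r}\'{a}k and Postle~\cite{DP} proved $f_2(n)\ge\frac{5n-2}4$, and Postle and Smith-Roberge~\cite{PSR} proved $f_3(n)\ge\frac{17n-2}{15}$. Subdivisions of the sparsest $(2p+2)$-chromatic critical graphs suggest the following general answer.

\begin{question}[Dvo\v{r}\'{a}k and Postle~\cite{DP}; see also~\cite{PSR}]
\label{dp-question}
Is it true that
$$f_p(n)\ge\frac{p(2p+3)n-(p+1)(2p-1)}{2p^2+2p-1}\,?$$
\end{question}

Our first two theorems determine $f_p(n)$ to within one edge, for all large $n$, when $2p+1$ is composite.

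\begin{theorem}
\label{lower-thm}
For each $p\ge1$, every $C_{2p+1}$-critical graph on $n$ vertices has at least $n+\lfloor\frac{n-1}{2p}\rfloor$ edges.
\end{theorem}

\begin{theorem}
\label{upper-thm}
If $2p+1$ is composite and $n\ge(2p+1)^2$, then some planar $C_{2p+1}$-critical graph on $n$ vertices has at most $n+\lceil\frac{n-1}{2p}\rceil$ edges.
\end{theorem}

So for these $p$ the ratio $f_p(n)/n$ tends to $1+\frac1{2p}$. The coefficient of $n$ in Question~\ref{dp-question} is $1+\frac{p+1}{2p^2+2p-1}$, which is larger. Thus the answer is negative whenever $2p+1$ is composite. Since the examples are planar, they also show that the weight-function theorems of~\cite{CL,CLWW} cannot be pushed beyond Theorem~\ref{jafari-thm} for any composite odd modulus; see Corollary~\ref{barrier-cor}. For prime $2p+1$ we do not answer Question~\ref{dp-question}, but Theorem~\ref{lower-thm} is within $O(p^{-3})$ of the proposed coefficient.

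Our third theorem concerns edge-connectivity without planarity. Han, Li, Wu, and Zhang~\cite{HLWZ} constructed $2k$-edge-connected graphs with no circular $(2+\frac2k)$-flow for even $k\ge6$, and $(2k+1)$-edge-connected ones for even $k\ge10$. One short construction recovers the latter result and adds $k=8$ and every odd $k\ge5$.

\begin{theorem}
\label{conn-thm}
If $k=5$ or $k\ge7$, then some $(2k+1)$-regular $(2k+1)$-edge-connected graph has no circular $(2+\frac2k)$-flow. Hence Theorem~\ref{jafari-thm} is sharp for these $k$.
\end{theorem}

None of this settles Conjecture~\ref{pcfc}. The graphs in Theorem~\ref{upper-thm} contain cycles of length $2p+1$, and those in Theorem~\ref{conn-thm} are nonplanar. What the two theorems show is that, when $k+1$ is odd and composite, neither planar density alone nor edge-connectivity alone can close the remaining gap.

\subsection{Circular Colorings and an Approximation Lemma}

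All graphs are finite and loopless, and parallel edges are allowed. We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and $d(X)$ for the number of edges with exactly one end in a vertex set $X$. Given a partition $\P$ of $V(G)$, we form $G/\P$ by identifying the vertices in each part and deleting loops.

Let $q=2p+1$. A \emph{$C_q$-coloring} of $G$ is a map $c:V(G)\to\Z_q$ with $c(u)-c(v)=\pm1$ for each edge $uv$; this is the same as a homomorphism to $C_q$. A \emph{modulo $q$-orientation} is an orientation in which indegree and outdegree are congruent modulo $q$ at each vertex. It exists exactly when there is a circular $(2+\frac1p)$-flow~\cite{Jaeger}. A connected plane graph has one exactly when its dual is $C_q$-colorable.

For a real number $\rho>2$, a \emph{circular $\rho$-coloring} is a map $g:V(G)\to\R$ such that $\dist(g(u)-g(v),\Z)\ge1/\rho$ for each edge $uv$. Equivalently,
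\begin{equation}
\label{circ-eq}
\dist\Bigl(g(u)-g(v)-\tfrac12,\ \Z\Bigr)\le\frac{1-2/\rho}{2}.
\end{equation}
A graph is $C_q$-colorable if and only if it has a circular $q/p$-coloring. Indeed, from $c$ we get $g=pc/q$, and from $g$ we get $c=2\lfloor qg\rfloor \bmod q$.

We use the following lemma. Jafari derives it from a result of Alon, Buci\'c, and Davies, and it is the main tool behind Theorem~\ref{jafari-thm}. For a set $F$ of rows of a matrix $M$, let $M_F$ be the submatrix formed by these rows.

\begin{lemma}[{\cite[Lemma 3]{Jafari}}]
\label{approx-lem}
Let $M\in\Z^{m\times d}$ have $d\ge1$ independent columns and no zero row. Let $\mu$ be the minimum of $\rank(M_F)/|F|$ over all nonempty sets $F$ of rows. For each $b\in\R^m$ there is $x\in\R^d$ such that every coordinate of $Mx-b$ is within $(1-\mu)/2$ of an integer.
\end{lemma}

\noindent
{\bf Outline of the Proofs.}
Theorem~\ref{lower-thm} follows quickly from Lemma~\ref{approx-lem}. We color the densest part of a critical graph, and then use the lemma to rotate the colorings of its components into agreement. For Theorem~\ref{upper-thm}, we string copies of $C_q$ into a chain whose ends must have colors differing by an element of a proper subgroup of $\Z_q$. The chain can then be made arbitrarily long without weakening this constraint. A distinction between prime and composite $q$ in $C_q$-coloring was found earlier by Hu and Li~\cite{HuLi}, for a Steinberg-type problem about planar graphs of girth $q$; the use of chains of $q$-cycles and of sumsets in $\Z_q$ is in the spirit of their work. The proof of Theorem~\ref{conn-thm} uses two ingredients from~\cite{HLWZ}, namely a clique with odd cycles added and an odd wheel.

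\section{The Lower Bound: Proof of Theorem~\ref{lower-thm}}

We prove a more general statement, for every real $\rho>2$.

\begin{theorem}
\label{rho-thm}
If $G$ has no circular $\rho$-coloring but each proper subgraph has one, then $\|G\|>\frac\rho2(|G|-1)$.
\end{theorem}

\begin{proof}
Clearly $G$ is connected and has an edge. Let $E=E(G)$. For $A\subseteq E$, let $r(A)$ be the number of edges in a spanning forest of $(V(G),A)$, and let
$$\pi(A)=r(A)-\tfrac2\rho|A|.$$
Suppose the theorem fails, so that $\pi(E)\ge0=\pi(\emptyset)$. Now $\pi$ attains its minimum at some set $A\ne E$. For each $F\subseteq E\setminus A$, the inequality $\pi(A\cup F)\ge\pi(A)$ gives
\begin{equation}
\label{rank-eq}
r(A\cup F)-r(A)\ge\tfrac2\rho|F|.
\end{equation}
Let $\P$ be the partition of $V(G)$ into the components of $(V(G),A)$. Taking $|F|=1$ in~\eqref{rank-eq} shows that each edge outside $A$ joins two different parts. So $G/\P$ is a connected graph with edge set $E\setminus A$ and at least two vertices.

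Orient $G/\P$ arbitrarily. Let $M$ be its edge--vertex incidence matrix, with $1$ at tails and $-1$ at heads, after deleting the column of one part $P_0$. The columns of $M$ are independent, no row is zero, and $\rank(M_F)=r(A\cup F)-r(A)$. By~\eqref{rank-eq}, the parameter $\mu$ of Lemma~\ref{approx-lem} is at least $2/\rho$.

Since $A\ne E$, the graph $(V(G),A)$ has a circular $\rho$-coloring $g_0$. For each edge $e\notin A$, directed from $u$ to $v$, put $b_e=\frac12-g_0(u)+g_0(v)$. Take $x$ from Lemma~\ref{approx-lem} and set $x_{P_0}=0$. For each vertex $v$ in a part $P$, let $g(v)=g_0(v)+x_P$. The edges of $A$ satisfy~\eqref{circ-eq}, because their two ends are shifted equally. An edge $e=uv$ outside $A$ has $g(u)-g(v)-\frac12=(Mx-b)_e$, so it also satisfies~\eqref{circ-eq}. Thus $g$ is a circular $\rho$-coloring of $G$, a contradiction.
\end{proof}

With $\rho=2+\frac1p$ and $n=|G|$, we get $\|G\|>n-1+\frac{n-1}{2p}$. Since $\|G\|$ is an integer, Theorem~\ref{lower-thm} follows. The bound holds for all graphs, so it applies on surfaces where planar duality is unavailable.

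\begin{corollary}
Every projective-planar graph of girth at least $4p+2$ is $C_{2p+1}$-colorable. Every $C_{2p+1}$-critical graph of Euler genus $\gamma$ and girth at least $4p+3$ has at most $2p(4p+3)(\gamma-1)$ vertices.
\end{corollary}

\begin{proof}
Let $G$ be $C_{2p+1}$-critical, with $n$ vertices, Euler genus $\gamma$, and girth at least $\ell$. Theorem~\ref{rho-thm} and Euler's Formula give
$$\frac{2p+1}{2p}(n-1)<\|G\|\le\frac{\ell}{\ell-2}(n-2+\gamma).$$
For $\ell=4p+2$ this forces $\gamma\ge2$. For $\ell=4p+3$ it simplifies to $n-1<2p(4p+3)(\gamma-1)$.
\end{proof}

\section{Sparse Critical Graphs: Proof of Theorem~\ref{upper-thm}}

\subsection{Beads and Necklaces}

In this subsection and the next, $q=2p+1=as$, where $a,s\ge3$. Both factors are odd. Let $H=s\Z_q$, which is the subgroup of $\Z_q$ of order $a$.

A \emph{bead} is a graph $B$ with two distinct \emph{terminals} $x$ and $y$. Let $S(B)$ be the set of values $c(y)-c(x)$, over all $C_q$-colorings $c$ of $B$. Negating a coloring shows that $S(B)=-S(B)$. A path of length $\ell$, with its ends as terminals, has $S=\{-\ell,-\ell+2,\dots,\ell\}$.

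\begin{definition}
We use three kinds of beads.
\begin{itemize}
\item The bead $L$ is a path of length $s-2$, with its ends as terminals.
\item The bead $O$ is a cycle of length $q$, with terminals at distance $s$.
\item For $1\le\ell\le q-2$, the bead $\Theta_\ell$ consists of three internally disjoint paths $R_0,R_1,R_2$ from a vertex $u$ to a vertex $w$, of lengths $\ell$, $q-\ell$, $q-\ell$. Its terminals $x$ and $y$ are the neighbors of $u$ on $R_1$ and $R_2$, respectively.
\end{itemize}
\end{definition}

\begin{lemma}
\label{bead-lem}
Each of the following holds.
\begin{itemize}
\item[(a)] $S(O)=\{-s,s\}$, and the sum of $a-1$ or more copies of this set is $H$.
\item[(b)] For each edge $e$ of $O$, the set $S(O-e)$ meets every coset of $H$.
\item[(c)] $S(\Theta_\ell)=\{0\}$.
\item[(d)] For each edge $e$ of $\Theta_\ell$, we have $2\in S(\Theta_\ell-e)$.
\end{itemize}
\end{lemma}

\begin{proof}
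(a) Around a colored $q$-cycle, the $q$ steps $\pm1$ have a sum that is odd and divisible by $q$. So all steps are equal, and $S(O)=\{-s,s\}$. The sum of $j$ copies of this set is $\{(2i-j)s:0\le i\le j\}$. Since $a$ is odd, this is all of $H$ when $j\ge a-1$.

(b) The graph $O-e$ is a path, on which the terminals are at distance $s$ or $q-s$. So $S(O-e)$ contains $s$ consecutive terms of a progression with difference $2$. Since $s$ is odd, these take every residue modulo $s$.

(c) Each of $R_0\cup R_1$ and $R_0\cup R_2$ is a $q$-cycle, so its coloring is determined by the colors on one edge of $R_0$. Hence corresponding vertices of $R_1$ and $R_2$ get the same color. Such colorings exist; for example, color both paths $0,1,\dots,q-\ell$, starting from $u$, and color $R_0$ with $0,-1,\dots,-\ell$.

(d) If $e$ is on $R_0$, then $\Theta_\ell-e$ is bipartite. Color the class containing $u$ with $0$, color $x$ with $-1$, and color all other vertices with $1$. Otherwise we may assume that $e$ is on $R_2$. Start with the coloring in (c), where $c(x)=c(y)=1$. If $e=uy$, then the only remaining neighbor of $y$ has color $2$, and we recolor $y$ with $3$. If $e\ne uy$, then $y$ lies on a path hanging from $u$, and we recolor this path $0,-1,0,-1,\dots$. In both cases $c(y)-c(x)=\pm2$.
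\end{proof}

A \emph{necklace} is formed from a cyclic sequence of disjoint beads by identifying the second terminal of each bead with the first terminal of the next. Colorings can be translated, so a necklace with beads $B_1,\dots,B_j$ is $C_q$-colorable if and only if
\begin{equation}
\label{sum-eq}
0\in S(B_1)+\dots+S(B_j).
\end{equation}
Let $N_{t,0}$ be the necklace with one copy of $L$ and $t$ copies of $O$. For $1\le\ell\le q-2$, form $N_{t,\ell}$ by replacing two consecutive copies of $O$ with one copy of $\Theta_\ell$. Each bead has a plane drawing with both terminals on the outer face, so these necklaces are planar.

\begin{lemma}
\label{necklace-lem}
If $t\ge a+2$ and $0\le\ell\le q-2$, then $N_{t,\ell}$ is $C_q$-critical, and
$$|N_{t,\ell}|=t(q-1)+s-2-\ell\qquad\text{and}\qquad\|N_{t,\ell}\|=|N_{t,\ell}|+t.$$
\end{lemma}

\begin{proof}
Count only one terminal of each bead. Now $L$ contributes $s-2$ vertices and $s-2$ edges. Each $O$ contributes $q-1$ vertices and $q$ edges, and $\Theta_\ell$ contributes $2(q-1)-\ell$ vertices and $2q-\ell$ edges. This gives both formulas.

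By Lemma~\ref{bead-lem}(a,c), every bead $B$ other than $L$ has $S(B)\subseteq H$. The elements of $S(L)$ are represented by odd integers of absolute value less than $s$, so none lies in $H$. Thus~\eqref{sum-eq} fails, and $N_{t,\ell}$ is not $C_q$-colorable.

Now delete an edge $e$. At least $a-1$ copies of $O$ are intact, and their sets sum to $H$. So, to verify~\eqref{sum-eq}, it suffices to choose values from the other beads with sum in $H$. If $e$ is in $L$, then $S(L-e)=\Z_q$. If $e$ is in a copy of $O$, then we use Lemma~\ref{bead-lem}(b). If $e$ is in $\Theta_\ell$, then we take $2$ from $\Theta_\ell-e$ and $s-2$ from $L$. Hence $N_{t,\ell}-e$ is $C_q$-colorable. Since $N_{t,\ell}$ has no isolated vertex, it is critical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper-thm}]
Given $n\ge q^2$, let $t=\lceil\frac{n-s+2}{q-1}\rceil$ and $\ell=t(q-1)+s-2-n$. Now $0\le\ell\le q-2$ and $t\ge q\ge a+2$. By Lemma~\ref{necklace-lem}, the planar graph $N_{t,\ell}$ is $C_q$-critical, with $n$ vertices and $n+t$ edges. Finally, $t\le\lceil\frac{n-1}{2p}\rceil$, since $s\ge3$.
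\end{proof}

If $n$ is congruent to one of $1,\dots,s-2$ modulo $2p$, then $t=\lfloor\frac{n-1}{2p}\rfloor$, so we have found $f_p(n)$ exactly. For a concrete answer to Question~\ref{dp-question}, take $q=9$. The graph $N_{31,0}$ is $C_9$-critical with $249$ vertices and $280$ edges, whereas the proposed bound is $10921/39>280$.

\subsection{The Limit of Weight Functions}

Cranston and Li~\cite{CL} assign to each partition $\P$ of $V(G)$ a weight of the form
$$w_G(\P)=\sum_{P\in\P}d(P)-\alpha|\P|+\beta.$$
They show that a planar graph whose weights are all nonnegative has a modulo $q$-orientation, unless some $G/\P$ lies in a finite list of exceptions. They use $(\alpha,\beta)=(11,19)$ for $q=5$ and $(17,31)$ for $q=7$. The partition with one part shows that the hypothesis can hold only if $\beta\ge\alpha$. To reach Conjecture~\ref{pcfc} by this route one needs $\alpha\le2q-1$. For composite $q$, no finite list of exceptions can suffice.

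\begin{corollary}
\label{barrier-cor}
Let $q$ be odd and composite, let $\alpha<2q$, and let $\beta\ge\alpha$. There are infinitely many planar graphs $G$ such that
\begin{itemize}
\item[(a)] $w_G(\P)\ge0$ for every partition $\P$, and
\item[(b)] $G$ has no modulo $q$-orientation, but $G/\P$ has one whenever $|\P|<|G|$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $t$ be large, and let $G$ have vertices $y,z,v_1,\dots,v_t$. Join each $v_i$ to $y$ by $s$ edges and to $z$ by $q-s$ edges, and join $y$ to $z$ by $s-2$ edges. Note that $G$ is a planar dual of $N_{t,0}$.

(a) Suppose that $j$ parts of $\P$ contain neither $y$ nor $z$. Each of them contains some $v_i$, all of whose $q$ edges leave that part. If $y$ and $z$ lie in the same part, then $w_G(\P)\ge2qj-\alpha(j+1)+\beta\ge0$. Otherwise every $v_i$ has at least $s$ edges leaving its part, so
$$w_G(\P)\ge(2q-\alpha)j+2s(t-j)-2\alpha+\beta\ge t\min\{2q-\alpha,2s\}-\alpha\ge0.$$

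(b) By duality and Lemma~\ref{necklace-lem}, $G$ has no modulo $q$-orientation, but it has one after any two adjacent vertices are identified. Suppose instead that we identify $v_1$ and $v_2$. Send a net flow of $2$ from $y$ to $z$ through the new vertex, and direct the $s-2$ edges $yz$ away from $y$. So far the net outflow at $y$ is $s$. Make each of $v_3,\dots,v_t$ a source or a sink. Each choice contributes $\pm s$ at $y$, so by Lemma~\ref{bead-lem}(a) we can balance $y$ modulo $q$. Now every vertex other than $z$ is balanced, and hence so is $z$. Further identifications preserve modulo $q$-orientations, which proves (b).
\end{proof}

\subsection{Prime Moduli}

The necklaces $N_{t,0}$ have no $K_4$ minor. Among such graphs, the density in Theorem~\ref{lower-thm} is approached only when $2p+1$ is composite.

\begin{theorem}
\label{prime-thm}
If $q=2p+1$ is prime and $G$ is a $C_q$-critical graph with no $K_4$ minor, then $\|G\|\ge\bigl(1+\frac1{2p-1}\bigr)|G|-1$.
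\end{theorem}

\begin{proof}
We prove a stronger statement. Take a simple graph $G$ with no $K_4$ minor, and give each edge $uv$ a set $A(u,v)=-A(v,u)\subseteq\Z_q$. A coloring must now satisfy $c(v)-c(u)\in A(u,v)$ on each edge. The \emph{cost} of $uv$ is $q-|A(u,v)|$. Suppose that $G$ has no coloring, but $G-v$ has one for each vertex $v$. We show by induction that the total cost is at least $(q-1)(|G|-1)+1$. The theorem is the case where every set is $\{-1,1\}$, so that every edge costs $q-2$.

Clearly $|G|\ge2$. If $|G|=2$, then $G$ has an edge with an empty set, which costs $q$. So let $|G|\ge3$. Now every set is nonempty, and hence every vertex has degree at least $2$. Since $G$ has no $K_4$ minor, some vertex $v$ has exactly two neighbors, $x$ and $y$. Let $B=A(x,v)+A(v,y)$. Colorings of $G-v$ do not extend to $G$, so $B\ne\Z_q$. The Cauchy--Davenport Theorem now gives $|B|\ge|A(x,v)|+|A(v,y)|-1$. Thus the total cost of $xv$ and $vy$ is at least $(q-|B|)+(q-1)$.

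Form $G'$ by deleting $v$ and replacing $A(x,y)$ with $A(x,y)\cap B$; if $xy$ is not an edge, then add it with the set $B$. The graph $G'$ is a minor of $G$ and has no coloring. For each vertex $u$ of $G'$, a coloring of $G-u$ restricts to a coloring of $G'-u$. So the induction hypothesis applies to $G'$. The total cost of $G$ exceeds that of $G'$ by at least $q-1$, which completes the induction.
\end{proof}

\section{Edge-Connectivity $2k+1$: Proof of Theorem~\ref{conn-thm}}

\subsection{The Construction}

Fix $k$ with $k=5$ or $k\ge7$, and let $q=k+1$. Let $J$ be a nonbipartite $2$-regular graph on $k-2$ vertices. We can take $C_{k-2}$ when $k$ is odd, and the disjoint union of $C_3$ and $C_{k-5}$ when $k$ is even. Every edge cut of $J$ has at most $k-3$ edges.

Form $B$ from a complete graph on $v_1,\dots,v_{2k}$ by adding a second edge $v_{k+1}v_{k+2}$ and adding a copy of $J$ on $v_{k+3},\dots,v_{2k}$. The graph $G$ consists of a vertex $h$ and, for each $i\in\Z_{2k+1}$, a vertex $u_i$ and a copy $B_i$ of $B$. In each $B_i$ we join
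\begin{itemize}
\item each of $v_1,\dots,v_k$ to $u_{i-1}$,
\item each of $v_1,\dots,v_{k+1}$ to $u_i$, and
\item $v_{k+2}$ to $h$.
\end{itemize}
Every vertex of $G$ has degree $2k+1$.

\begin{claim}
$G$ is $(2k+1)$-edge-connected.
\end{claim}

\begin{proof}
First consider an edge cut that splits some $B_i$. If each side has at least two vertices of $B_i$, then the cut has at least $2(2k-2)\ge2k+1$ edges. So assume it separates one vertex $v_j$ from the rest of $B_i$. It contains $2k-1$ edges of the complete graph. Thus it suffices to find two edge-disjoint paths from $v_j$ to $B_i-v_j$ that avoid these edges. If $j\le k$, we use paths through $u_{i-1}$ and through $u_i$. If $j\ge k+3$, we use two edges of $J$. If $j\in\{k+1,k+2\}$, we use the added edge $v_{k+1}v_{k+2}$ and a path through the connected graph $G-V(B_i)$.

Now consider a cut that splits no $B_i$, and let $X$ be its side not containing $h$. Contract each $B_i$. Apart from $h$, we get a cycle whose edge multiplicities are alternately $k$ and $k+1$. If $X$ is the whole cycle, then $d(X)=2k+1$. If $X$ contains no $B_i$, then $X$ is independent, so $d(X)\ge2k+1$. In the remaining case, the cut has at least $2k$ edges of the cycle and at least one edge at $h$.
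\end{proof}

\subsection{The Parity Obstruction}

Suppose that $G$ has a circular $(2k+2)/k$-flow $\varphi$. Orient $G$ so that $\varphi$ takes values in $\{k,k+1,k+2\}$, and let $\theta=q-\varphi$. From now on, ``flow'' refers to $\theta$. Each edge carries at most one unit in either direction. The net outflow from a vertex $v$ is $q\sigma(v)$, where $\sigma(v)=d^+(v)-d^-(v)$ is odd. Writing $\sigma(X)=\sum_{v\in X}\sigma(v)$, we get $q|\sigma(X)|\le d(X)$ for each vertex set $X$. In particular, $\sigma(v)=\pm1$ for each vertex $v$.

Let $W_i=V(B_i)\cup\{u_i\}$. Since $|W_i|$ is odd and $d(W_i)=2k+1$, we also have $\sigma(W_i)=\pm1$. Let $x_i$ be the net flow from $u_i$ to $B_{i+1}$, and let $y_i$ be the flow from $h$ to $B_i$. So $|x_i|\le k$ and $|y_i|\le1$, and
\begin{equation}
\label{ring-eq}
x_i-x_{i-1}-y_i=q\,\sigma(W_i).
\end{equation}

\begin{claim}
\label{alternate-claim}
For each $i$, the following hold.
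\begin{itemize}
\item[(a)] If $x_{i-1}=0$, then $|x_i|=k$.
\item[(b)] If $|x_{i-1}|=k$, then $x_i=0$.
\end{itemize}
\end{claim}

\begin{proof}
(a) Here~\eqref{ring-eq} gives $|x_i-y_i|=k+1$, which forces $|x_i|=k$.

(b) By negating $\theta$ and $\sigma$ if necessary, we assume $x_{i-1}=k$. So each edge from $u_{i-1}$ carries one unit into $B_i$. Since $x_i\le k$, Eq.~\eqref{ring-eq} gives $\sigma(W_i)=-1$ and $x_i=y_i-1$. Suppose, for a contradiction, that $y_i\ne1$.

Exactly $2q$ edges leave $B_i$, and they do not all carry one unit in the same direction. Hence $|\sigma(V(B_i))|<2$. This number is even, so it is $0$. Thus the set $X$ of vertices of $B_i$ with $\sigma=1$ has size $k$, and its net outflow is $kq=k^2+k$.

Now we bound this outflow edge by edge. The complete graph carries at most $k^2$ units out of $X$, and $J$ carries at most $k-3$. For each $v_j\in X$ with $j\le k$, the edge from $u_{i-1}$ brings in one unit, so the edges $v_ju_{i-1}$ and $v_ju_i$ together contribute at most $0$. The remaining edges form the path $u_iv_{k+1}v_{k+2}h$. Both ends of this path are outside $X$, so at most two of its edges leave $X$. The total is at most $k^2+(k-3)+2=k^2+k-1$, a contradiction. So $y_i=1$ and $x_i=0$.
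\end{proof}

Since $2k+1$ is odd, there is an index $i$ with $\sigma(W_{i-1})=\sigma(W_i)$. Adding the two corresponding instances of~\eqref{ring-eq} gives
$$|x_i-x_{i-2}-y_{i-1}-y_i|=2k+2,$$
so $|x_i|=k$. By Claim~\ref{alternate-claim}, the sequence $|x_i|,|x_{i+1}|,|x_{i+2}|,\dots$ alternates between $k$ and $0$. After $2k+1$ steps we get $x_i=0$, a contradiction. Hence $G$ has no circular $(2+\frac2k)$-flow, which proves Theorem~\ref{conn-thm}.

\end{document}
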